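\documentclass{ws-ijmpa}
\usepackage[super,compress]{cite}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\begin{document}

\title{Gravitational self-force and the Huygens principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The electromagnetic self-force in a four-dimensional plane wave is known to have no tail. We extend this result to gravity, coupled to electromagnetism, in every even dimension $D\geq4$. On any Einstein--Maxwell plane wave without conjugate points, the linearized field equations obey the Huygens principle up to gauge: a compactly supported conserved source, or compactly supported Cauchy data, leave only a gauge transformation behind the wave front. The tail of the self-field of a body is pure gauge for $D\geq6$. For $D=4$ it depends, up to gauge, only on the conserved light-front momentum of the body, and it merely shifts the profile of the wave. For free fall through a vacuum wave we find the local radiation drag in closed form for all even $D\geq6$.
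\end{abstract}

\ccode{PACS numbers: 04.30.-w, 04.25.Nx, 04.40.Nr, 04.50.-h}

\section{Introduction}

A field obeys the Huygens principle (HP), in the sense of Hadamard's minor premise,\cite{Hadamard} if a short signal stays short, so that nothing remains once the wave front has passed. The retarded Green function then vanishes inside the light cone. Let $\sigma(x,x')$ be half the squared geodesic interval, negative for timelike separation. In flat space-time of even dimension $D=2m+2\geq4$, the Green function of the wave equation is proportional to $\delta^{(m-1)}(\sigma)$ and the HP holds. For odd $D$ it fills the cone and the HP fails. We take $D=2m+2$ throughout.

In curved space-time, consider an operator $L=\Box+W^\mu\nabla_\mu+W_0$ acting on a multicomponent field. On a geodesically convex domain the transport equations
\begin{equation}\label{eq:transport}
\left(2\sigma^\mu\nabla_\mu+W^\mu\sigma_\mu+\Box\sigma-D+2k\right)a_k=La_{k-1},\qquad a_{-1}=0,\quad a_0(x,x)=1,
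\end{equation}
where $\sigma_\mu=\nabla_\mu\sigma$, have a unique smooth solution $a_k(x,x')$. If the domain is globally hyperbolic and only finitely many $a_k$ are nonzero, the retarded and advanced Green functions, $LG_\pm=-\delta$, are exactly\cite{Friedlander,BGP}
\begin{equation}\label{eq:G}
G_\pm=c\sum_{k<m}a_k\,\delta_\pm^{(m-1-k)}(-\sigma)+V\theta_\pm(-\sigma),\qquad
V=c\sum_{k\geq m}\frac{a_k(-\sigma)^{k-m}}{(k-m)!}.
\end{equation}
Here $c=\frac12(2\pi)^{-m}$, and the subscript $\pm$ selects the future or past cone of $x'$. The tail $V$ measures the violation of the HP.

Plane waves have a special place in this subject. G\"unther\cite{Guenther} showed that the scalar wave equation on them has no tail. K\"unzle\cite{Kuenzle} found that the Maxwell field obeys the HP although its potential does not, and Schimming\cite{Schimming} treated differential forms in higher dimensions. Khusnutdinov\cite{Khusnutdinov} drew the consequence that the electromagnetic self-force in a four-dimensional plane wave is local. The resulting equation of motion has since been solved in copropagating waves.\cite{Audagnotto}

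For gravity the published answers are negative. Noonan\cite{Noonan} and W\"unsch\cite{Wuensch} showed that the Lorenz-gauge metric perturbation has a tail on every non-flat vacuum background in four dimensions. The closest work to ours is that of Harte,\cite{Harte} who constructed the Lorenz-gauge Green function of four-dimensional vacuum plane waves. He proved that the perturbed curvature scalars obey the HP and that the tail can only turn one plane wave into another. He concluded that gravitational tails do exist, and that a localized packet leaves behind a change of the waveform.

We show that this last change is a gauge effect whenever the data have compact support and satisfy the constraints. Linearized gravity on a plane wave therefore obeys the HP up to gauge. We prove this for the coupled Einstein--Maxwell system in all even dimensions (Theorem~\ref{th:HP}). We also determine what the gravitational self-force retains of the past of a body (Theorem~\ref{th:tail}), and we compute the local force in higher dimensions (Theorem~\ref{th:force}).

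\section{The Self-force}

\subsection{The regular field}

A body with stress tensor $T^{\mu\nu}$ and current $j^\mu$ perturbs both the metric and the electromagnetic potential. We write the perturbation as $\Psi=(h_{\mu\nu},\alpha_\mu)$. The Lagrangian is $R/16\pi G-F^2/4$, in Heaviside units, and the background $(g,F)$ solves its field equations. Define a fibre metric and a source $J$ by
\begin{equation}\label{eq:pairing}
\langle\Psi,\Psi'\rangle=\frac{\bar h^{\mu\nu}h'_{\mu\nu}}{32\pi G}+\alpha^\mu\alpha'_\mu,\qquad
\langle J,\Psi\rangle=\frac12T^{\mu\nu}h_{\mu\nu}+j^\mu\alpha_\mu ,
\end{equation}
where $\bar h=h-\frac12g\tr h$. The quadratic part of the action is $\frac12\int\langle\Psi,E\Psi\rangle$ with a formally self-adjoint operator $E$, and the linearized equations read $E\Psi=-J$.

A field is \emph{pure gauge} if it has the form
\begin{equation}
\Gamma(\xi,\zeta)=(\mathcal L_\xi g,\ i_\xi F+d\zeta).
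\end{equation}
Gauge invariance gives $E\Gamma=0$. With the metric $\xi^2/16\pi G+\zeta^2$ on gauge parameters, the adjoint of $\Gamma$ is
\begin{equation}
\Gamma^\dagger\Psi=-\left(\nabla^\mu\bar h_{\mu\nu}-16\pi GF_{\nu\mu}\alpha^\mu,\ \nabla^\mu\alpha_\mu\right).
\end{equation}
The source must be \emph{conserved}, $\Gamma^\dagger J=0$, which means $\nabla_\mu T^{\mu\nu}=F^{\nu\mu}j_\mu$ and $\nabla_\mu j^\mu=0$.

The gauge is fixed in the standard way.\cite{Hack} Both $L=E-\Gamma\Gamma^\dagger$ and $-\Gamma^\dagger\Gamma$ have principal part $\Box$, and $\Gamma^\dagger L=-\Gamma^\dagger\Gamma\,\Gamma^\dagger$. Hence, for a conserved source of past-compact support, $\Psi=G_+J$ satisfies $\Gamma^\dagger\Psi=0$ and $E\Psi=-J$. Any other solution $\Psi$ of past-compact support is gauge equivalent to it. Indeed, it suffices to add $\Gamma\epsilon$, where $\epsilon$ is the retarded solution of $\Gamma^\dagger\Gamma\epsilon=-\Gamma^\dagger\Psi$.

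The self-force is exerted by the regular field of Detweiler and Whiting,\cite{DW}
\begin{equation}\label{eq:GR}
\Psi^R=G^RJ,\qquad G^R=\tfrac12(G_+-G_-+V).
\end{equation}
A particle obeys the Lorentz force law in the fields $g+h^R$ and $F+d\alpha^R$. For $D=4$ this is the established first-order equation of motion.\cite{PPV,ZP,LFW} For $D>4$ it has been derived in the electromagnetic case,\cite{HTF} and we adopt it as the definition of the self-force.

\subsection{The Green function of a plane wave}

The Einstein--Maxwell plane wave in Brinkmann coordinates is
\begin{equation}\label{eq:metric}
ds^2=-2\,du\,dv+\bx\cdot K(u)\bx\,du^2+d\bx^2,\qquad F=f_i(u)\,du\wedge dx^i .
\end{equation}
Here $\bx\in\mathbb R^{2m}$, the profiles $K=K^T$ and $f$ are smooth, and $R_{uu}=-\tr K=8\pi Gf^2$. A dot will denote $\partial_u$. Let $A(u,u')$ and $B(u,u')$ be the matrix solutions of $\ddot X=KX$ with $A=\dot B=1$ and $\dot A=B=0$ at $u=u'$.

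We work in a slab $u\in I$, with $I$ an open interval, that has \emph{no conjugate points}: $\det B(u,u')\neq0$ for $u\neq u'$ in $I$. This holds in every regular Rosen chart, and so covers the setting of Ref.~\citen{Khusnutdinov}. Any two points of the slab are joined by a unique geodesic, and\cite{HD}
\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma=-tw,\qquad t=u-u',\qquad w=v-v'-S,\\
S=\tfrac12\left(\bx\cdot\dot BB^{-1}\bx-2\bx'\cdot B^{-1}\bx+\bx'\cdot B^{-1}A\bx'\right).
\end{gathered}
\end{equation}
The function $S$ is the action $\frac12\int(\dot\bx^2+\bx\cdot K\bx)du$ of the solution of $\ddot\bx=K\bx$ joining $\bx'$ to $\bx$. Along a causal curve the increase of $v$ is at least the action of its transverse path. Without conjugate points this action is coercive on paths with fixed ends. Thus causal diamonds are compact and the slab is globally hyperbolic.

Our tool is the homothety $H_\lambda(u,v,\bx)=(u,\lambda^2v,\lambda\bx)$, familiar from the Penrose limit.\cite{Penrose,Gueven} It gives $H_\lambda^*g=\lambda^2g$ and $H_\lambda^*F=\lambda F$. Put
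\begin{equation}
\rho_\lambda(h,\alpha)=\left(\lambda^{-2}H_\lambda^*h,\ \lambda^{-1}H_\lambda^*\alpha\right).
\end{equation}
This map preserves the fibre metric \eqref{eq:pairing}. Now $L$ is built covariantly from $g$ and $F$. Under the constant rescaling $(g,F,h,\alpha)\to(\lambda^2g,\lambda F,\lambda^2h,\lambda\alpha)$, the two components of $L\Psi$ scale as $\lambda^{-2}$ times those of $\Psi$. Therefore
\begin{equation}\label{eq:scaling}
L\rho_\lambda=\lambda^2\rho_\lambda L .
\end{equation}

We say that a field has \emph{degree} $d$ if $\rho_\lambda\Psi=\lambda^d\Psi$ for all $\lambda>0$. To count degrees, give weight $0$ to $u,du$, weight $1$ to $\bx,d\bx$, and weight $2$ to $v,dv$. The degree of a monomial is its weight minus $2$ if it occurs in $h$, and its weight minus $1$ if it occurs in $\alpha$. In particular $d\geq-2$, with equality only for the fields $(\psi(u)du^2,0)$.

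Using the fibre metric, we regard $a_k(x,x')$ as a field in each of its two arguments. Its total degree is the sum of the two degrees.

\begin{lemma}\label{lem:degree}
The coefficient $a_k$ is a polynomial in $\bx,v,\bx',v'$, with coefficients smooth in $u,u'$, and has total degree $-2k$. In particular, $a_k=0$ for $k\geq3$.
\end{lemma}

\begin{proof}
The operator on the left of Eq.~\eqref{eq:transport} is $[L,\sigma]-D+2k$. It commutes with $\rho_\lambda\otimes\rho_\lambda$, by Eq.~\eqref{eq:scaling} and because $\sigma(H_\lambda x,H_\lambda x')=\lambda^2\sigma(x,x')$. So the sequence $\lambda^{2k}(\rho_\lambda\otimes\rho_\lambda)a_k$ also solves Eq.~\eqref{eq:transport}, with the same initial condition. By uniqueness it equals $a_k$.

Each coordinate component of $a_k$ is thus a smooth function that is homogeneous under dilation of $\bx,v,\bx',v'$. Taylor's formula at the origin shows that it is a polynomial. The total degree of a nonzero polynomial is at least $-4$, so $k\leq2$.
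\end{proof}

Hence Eq.~\eqref{eq:G} is exact, and $V$ is a polynomial of total degree $-2m$. Writing $V_{d,d'}$ for its part of degree $d$ in $x$ and $d'$ in $x'$, we have
\begin{equation}\label{eq:V}
V=\begin{cases}
V_{0,-2}+V_{-1,-1}+V_{-2,0},&D=4,\\
V_{-2,-2},&D=6,\\
0,&D\geq8.
\end{cases}
\end{equation}
For a test Maxwell field alone the lowest degree is $-1$. The same count then leaves only $V_{-1,-1}\propto du\,du'$ in $D=4$, which is the structure found in Ref.~\citen{Khusnutdinov}.

Every term of Eq.~\eqref{eq:V} has negative degree in at least one argument. The next lemma explains why this matters.

\begin{lemma}\label{lem:gauge}
{\rm(a)} Every field of negative degree is pure gauge on the whole slab.

{\rm(b)} Every field of degree zero is gauge equivalent to a change of the profiles,
\begin{equation}\label{eq:profile}
\left(\bx\cdot\delta K(u)\bx\,du^2,\ -\delta f(u)\cdot\bx\,du\right).
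\end{equation}
\end{lemma}

\begin{proof}
All coefficients below are functions of $u$.

(a) The general sum of fields of degrees $-2$ and $-1$ is
\[
h=(\psi+p\cdot\bx)du^2+2\,r\cdot d\bx\,du,\qquad\alpha=\nu\,du .
\]
For $\xi=y^i\partial_i+(k\cdot\bx+\eta)\partial_v$ and $\zeta=\zeta(u)$ we find
\[
\mathcal L_\xi g=2\left[(Ky-\dot k)\cdot\bx-\dot\eta\right]du^2+2(\dot y-k)\cdot d\bx\,du,\qquad
i_\xi F+d\zeta=(\dot\zeta-f\cdot y)du .
\]
These equal $h$ and $\alpha$ if $k=\dot y-r$, $\ddot y-Ky=\dot r-p/2$, $\dot\eta=-\psi/2$ and $\dot\zeta=\nu+f\cdot y$. These linear equations are solvable on all of $I$.

(b) The general field of degree zero is a field of the form \eqref{eq:profile} plus
\[
h=\beta v\,du^2+2\omega\,du\,dv+2(Y\bx)\cdot d\bx\,du+\gamma_{ij}dx^idx^j,\qquad\alpha=r\cdot d\bx .
\]
Take $\xi=\eta\,\partial_u+(\Lambda\bx)^i\partial_i+(\nu v+\frac12\bx\cdot\Sigma\bx)\partial_v$, with $\Sigma$ symmetric, and $\zeta=z\cdot\bx$. Then $\Gamma(\xi,\zeta)$ has degree zero, with
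\[
\beta=-2\dot\nu,\quad\omega=-\dot\eta-\nu,\quad\gamma=\Lambda+\Lambda^T,\quad Y=\dot\Lambda-\Sigma,\quad r=\eta f+z .
\]
For given left-hand sides we solve in turn for $\nu$, $\eta$, the symmetric part of $\Lambda$, its antisymmetric part, $\Sigma$ and $z$. Subtracting $\Gamma(\xi,\zeta)$ leaves a field of the form \eqref{eq:profile}.
\end{proof}

\subsection{The tail of the self-force}

By a \emph{body} we mean a conserved source, either smooth or a point particle, whose support meets each closed slab $u_1\leq u\leq u_2$ in a compact set. The vector $\ell=\partial_v$ is Killing and $i_\ell F=0$. Hence the light-front momentum
\begin{equation}
P=\int_{u={\rm const}}T^{uu}\,dv\,d^{2m}x
\end{equation}
is independent of $u$. For a particle of mass $M$ it equals $M\,du/d\tau$.

Follow the history of the body back to some $u_0\in I$, and split its regular field as
\begin{equation}\label{eq:split}
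\Psi^R=\Psi^{\rm loc}+\Psi^{\rm tail},\qquad
\Psi^{\rm tail}(x)=\int_{u_0<u'<u}\langle V(x,x'),J(x')\rangle\,d^Dx' .
\end{equation}
The kernel of $\Psi^{\rm loc}$ is $G^R-\theta(t)V$, which vanishes whenever $x$ and $x'$ are timelike separated. For a point particle, $\Psi^{\rm loc}$ and its derivatives on the world line therefore depend only on an arbitrarily short piece of that line. All dependence on the past is contained in $\Psi^{\rm tail}$.

\begin{theorem}\label{th:tail}
For any body in the plane wave \eqref{eq:metric} without conjugate points, the following hold.
\begin{itemize}
\item[{\rm(a)}] If $D\geq8$, then $\Psi^{\rm tail}=0$.
\item[{\rm(b)}] If $D=6$, then $\Psi^{\rm tail}=(\psi(u)du^2,0)$ is pure gauge.
\item[{\rm(c)}] If $D=4$, then $\Psi^{\rm tail}$ is gauge equivalent to $P$ times a change of profiles \eqref{eq:profile}, where $\delta K$ and $\delta f$ depend only on the background and on $u_0$.
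\end{itemize}
\end{theorem}

\begin{proof}
The integration in Eq.~\eqref{eq:split} preserves the degree in $x$. So (a) and (b) follow from Eq.~\eqref{eq:V} and Lemma~\ref{lem:gauge}(a).

For $D=4$, the terms $V_{-1,-1}$ and $V_{-2,0}$ produce fields of negative degree, which are pure gauge. The remaining term has the form $V_{0,-2}=\Xi(x,u')\otimes(du'^2,0)$, with $\Xi$ of degree zero in $x$. By Eq.~\eqref{eq:pairing} it contributes
\[
\frac12\int_{u_0}^udu'\,\Xi(x,u')\int T^{uu}\,dv'\,d^2x'=\frac P2\int_{u_0}^u\Xi(x,u')\,du' .
\]
The last integral does not involve the body, and Lemma~\ref{lem:gauge}(b) applies to it.
\end{proof}

Thus for $D\geq6$ the self-force is local up to gauge. For $D=4$ the particle moves, under a local force, in a plane wave with profiles $K+P\delta K$ and $f+P\delta f$. The shift does not depend on the past trajectory, charge, spin or multipole moments of the body. In every case the first-order equation of motion reduces, up to gauge, to an ordinary differential equation.

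\subsection{The Huygens principle}

Behind this simplification lies a property of the field equations themselves. For a compact set $C$, let $\Omega(C)$ be the open set of points whose chronological past contains $C$. It is the region that all wave fronts from $C$ have already passed.

\begin{theorem}\label{th:HP}
On the plane wave \eqref{eq:metric} without conjugate points, the linearized Einstein--Maxwell equations obey the HP up to gauge.
\begin{itemize}
\item[{\rm(a)}] Let $J$ be conserved, with compact support $C$. In $\Omega(C)$ the retarded field $G_+J$ vanishes if $D\geq6$, and equals a pure gauge field $(\psi(u)du^2,0)$ if $D=4$.
\item[{\rm(b)}] Let $\Psi$ be a smooth solution of $E\Psi=0$, in any gauge. Suppose that $\Psi$ and its first derivatives on a spacelike Cauchy surface vanish outside a compact set $C$. Then $\Psi$ is pure gauge near every point of $\Omega(C)$.
\end{itemize}
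\end{theorem}

\begin{proof}
(a) For $x\in\Omega(C)$ we have $G_+J(x)=\int\langle V(x,x'),J(x')\rangle d^Dx'$. A conserved source of compact support annihilates every pure gauge field, since $\int\langle\Gamma\epsilon,J\rangle=\int\langle\epsilon,\Gamma^\dagger J\rangle=0$. By Lemma~\ref{lem:gauge}(a), all terms of Eq.~\eqref{eq:V} with $d'<0$ therefore drop out. Only $V_{-2,0}$ in $D=4$ is left, and it gives a field of degree $-2$.

(b) Solve $\Gamma^\dagger\Gamma\epsilon=-\Gamma^\dagger\Psi$ with zero Cauchy data, and put $\Psi_1=\Psi+\Gamma\epsilon$. Then $E\Psi_1=L\Psi_1=0$, and the Cauchy data of $\Psi_1$ vanish outside $C$. So $\Psi_1$ is supported in the causal future and past of $C$.

Let $\vartheta$ rise smoothly from $0$ to $1$ across a thin layer around the Cauchy surface. The source $J=-E(\vartheta\Psi_1)$ is conserved because $\Gamma^\dagger E=0$, and its support $C'$ is compact. Given a point of $\Omega(C)$, we choose the layer so thin that this point lies in $\Omega(C')$ and $\vartheta=1$ near it. The field $\vartheta\Psi_1$ has past-compact support, so it is gauge equivalent to $G_+J$. Part (a) completes the proof.
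\end{proof}

Part (a) is compatible with the Lorenz-gauge tails of Refs.~\citen{Noonan} and \citen{Wuensch}. The change of waveform discussed in Ref.~\citen{Harte} can come only from $V_{0,-2}$, the one term that is not automatically pure gauge in $x$. Theorem~\ref{th:tail} shows that this term couples to $P$, and $P$ vanishes for a source of compact support.

\subsection{The local force}

We now set $F=0$ and compute the force explicitly. We treat together a scalar field ($s=0$) with $\Box\phi=-q\int\delta(x,z(\tau))\,d\tau$, a Maxwell field ($s=1$) and the metric perturbation ($s=2$). For $s=2$ we require $\tr K=0$. For $s=0,1$ the fields may be test fields with arbitrary $K$. The local terms for $s=0,1$ in general even-dimensional space-times were studied in Refs.~\citen{GS} and \citen{HTF}.

Use the frame $\ell$, $n=\partial_u+\frac12\bx\cdot K\bx\,\partial_v$, $\partial_i$. Define the commuting nilpotent generators of null rotations by
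\[
N_in=-\partial_i,\qquad N_i\partial_j=-\delta_{ij}\ell,\qquad N_i\ell=0,
\]
and let them act on tensors by the Leibniz rule. For a symmetric matrix $X$ write $X(N)=X_{ij}N_iN_j$. On frame components, $\nabla_u=\partial_u+(K\bx)_iN_i$, $\nabla_v=\partial_v$ and $\nabla_i=\partial_i$. The curvature terms of $L$ are $-R_\mu{}^\nu\alpha_\nu$ for $s=1$ and $2R_{\mu\alpha\nu\beta}h^{\alpha\beta}$ for $s=2$. Since $R_{uiuj}=-K_{ij}$, both equal $-K(N)$. For all three fields, therefore,
\begin{equation}\label{eq:L}
L=-2\partial_u\partial_v+\partial_i\partial_i-K_{ij}(x^i\partial_v+N_i)(x^j\partial_v+N_j).
\end{equation}

Let $\Delta=t^{2m}/\det B$ be the van Vleck determinant. Define a vector $b$ and a symmetric matrix $Q$ by
\begin{equation}
S(\bx+y,\bx'+y)=S(\bx,\bx')+b\cdot y+\tfrac12y\cdot Qy .
\end{equation}
Explicitly, $Q=\dot BB^{-1}+B^{-1}A-B^{-1}-(B^{-1})^T$. Extremizing the action gives also
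\begin{equation}\label{eq:Q}
Q=\int_{u'}^uK(r)\,dr-\int_{u'}^u\!\int_{u'}^uK(r)\,\mathcal G(r,r')K(r')\,dr\,dr',
\end{equation}
where $\mathcal G$ is the Dirichlet Green function of $-\partial_r^2+K$ on $[u',u]$. Also $b=\int_{u'}^uK\bx\,dr$ along the connecting solution. So $Q/t$ and $b$ are smooth at $t=0$, and $b$ vanishes there.

\begin{lemma}\label{lem:explicit}
The coefficients of the operator \eqref{eq:L} are
\begin{equation}\label{eq:ak}
a_k=\frac{\sqrt\Delta}{k!}\,\exp(-b\cdot N)\left(-\frac{Q(N)}{2t}\right)^k .
\end{equation}
\end{lemma}

\begin{proof}
The function $S$ satisfies $\dot S+\frac12(\partial_iS)^2=\frac12\bx\cdot K\bx$ and $\partial_i\partial_iS=\partial_u\ln\det B$. Hence $t^{-m}\sqrt\Delta\exp(pw)$ solves the scalar wave equation for every constant $p$.

On fields proportional to $\exp(pv)$, the operator \eqref{eq:L} is the scalar one with $\bx$ replaced by $\bx+N/p$. We make this replacement in the scalar solution, and also replace the parameter $\bx'$ by $\bx'+N/p$. It follows that $L$ annihilates $\exp(pw)\sum_kp^{-k}\hat a_k$, where $\hat a_k=t^{k-m}a_k$ and $a_k$ is given by Eq.~\eqref{eq:ak}. Since $w^\mu w_\mu=0$, the coefficient of $p^{1-k}$ gives
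\[
(2w^\mu\nabla_\mu+\Box w)\hat a_k+L\hat a_{k-1}=0 .
\]
On fields independent of $v$, the operator $L$ commutes with $t$ and $\sigma^\mu\nabla_\mu=-tw^\mu\nabla_\mu$. Moreover $\Box\sigma=2-t\Box w$ and $w^\mu\nabla_\mu t=-1$. With these identities the last equation becomes Eq.~\eqref{eq:transport} for $t\neq0$. The $a_k$ are smooth and $a_0(x,x)=1$, so they are the required solution.
\end{proof}

The substitution is a form of the spin raising used for free fields on plane waves.\cite{Adamo} For $D=4$ these Green functions were obtained in Ref.~\citen{Harte}.

To evaluate $\Psi^R$ on a timelike world line $z(\tau')$, we use the following rule. For smooth $\varphi(x,\tau')$ and $j\geq0$,
\begin{equation}\label{eq:res}
\frac12\int\varphi\left[\delta^{(j)}_+-\delta^{(j)}_-\right](-\sigma)\,d\tau'\ \longrightarrow\
\frac{(-1)^jj!}{2}\mathop{\rm Res}_{t=0}\frac{\varphi}{(-\sigma)^{j+1}}\frac{d\tau'}{du'}
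\end{equation}
as $x$ tends to the world line. The residue is the coefficient of $t^{-1}$ in the formal Laurent series.

To prove this, use the Morse lemma to write $-\sigma=\frac12(y^2-\varrho(x))$, with $y>0$ towards the past and $\varrho=0$ on the world line. Write the measure $\varphi\,d\tau'$ as $\tilde\varphi(y)\,dy$. By Whitney's theorem on even functions, $[\tilde\varphi(y)-\tilde\varphi(-y)]/2y=\Phi(y^2/2)$ with $\Phi$ smooth. The left side of Eq.~\eqref{eq:res} equals $(-1)^j\Phi^{(j)}(\varrho/2)$, which is smooth in $x$. At $\varrho=0$ it is $(-2)^jj!$ times the coefficient of $y^{2j+1}$ in $\tilde\varphi$. This is the right side, because residues are invariant under changes of variable.

Derivatives of the field are found by differentiating off the world line and applying Eq.~\eqref{eq:res} again. Together with Eq.~\eqref{eq:ak}, this gives the local force on any world line.

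Consider now a freely falling particle with velocity $U$, and put $\kappa=du/d\tau$. Let $\mathcal P=-p_v$ be its canonical light-front momentum in the perturbed fields. To first order, the Euler--Lagrange equation for $v$ is
\begin{equation}\label{eq:EL}
\frac{d\mathcal P}{d\tau}=-\partial_v\left(q\phi^R+e\,\alpha^R_\mu U^\mu+\tfrac12Mh^R_{\mu\nu}U^\mu U^\nu\right),
\end{equation}
where the derivative acts on the fields only. The pure gauge tail in Theorem~\ref{th:tail}(b) is independent of $v$ and does not contribute. Once it is removed, $\mathcal P=M\kappa$ in any flat part of the slab for $D\geq6$. So the total change of $\mathcal P$ across a pulse is the physical recoil.

\begin{theorem}\label{th:force}
Let $D=2m+2\geq4$ and $s\leq m$. On every timelike geodesic, the field of spin $s$ contributes
\begin{equation}\label{eq:force}
\frac{d\mathcal P}{d\tau}=\frac{(-1)^{m+1}m!}{2\pi^m}\,\kappa^{2m+1}\,[t^{2m}]\left(\sqrt\Delta\,Z_s\right).
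\end{equation}
Here $[t^{2m}]$ is the Taylor coefficient at fixed $u$, with $u'=u-t$, and
\begin{align*}
Z_0&=q^2,\qquad Z_1=-e^2\left(1+\frac{t\tr Q}{4m}\right),\\
Z_2&=8\pi GM^2\left(\frac{2m-1}{2m}+\frac{t\tr Q}{2m}+\frac{t^2\left[(\tr Q)^2+2\tr Q^2\right]}{16m(m-1)}\right).
\end{align*}
\end{theorem}

\begin{proof}
The maps $\bx\to\bx+y$, $v\to v+\dot y\cdot\bx+\frac12y\cdot\dot y$ with $\ddot y=Ky$ are isometries that preserve $u$ and $\ell$. They bring the geodesic to $\bx=0$, $v=u/2\kappa^2+{\rm const}$. There $U=\kappa n+\ell/2\kappa$, $b=0$ and $-\sigma=t^2/2\kappa^2$.

For an auxiliary vector $y$ we have $g(U,\exp(y\cdot N)U)=-1-\frac12\kappa^2y^2$, and $Q(N)^k$ is obtained by applying $Q(\partial_y)^k$ to $\exp(y\cdot N)$ at $y=0$. The gravitational source is $J=16\pi GM(U\otimes U+g/2m)$ per unit proper time, and $N_ig=0$. So the contraction of $a_k$ with the source and with the coupling in Eq.~\eqref{eq:EL} is $\sqrt\Delta\,t^{-k}\kappa^{2k}c_k$, where
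\[
\sum_kc_k\left(\frac{\kappa^2}{p}\right)^k=\exp\left(-\frac{Q(\partial_y)}{2p}\right)\Pi_s(y)\Big|_{y=0},
\]
with
\[
\Pi_0=q^2,\quad\Pi_1=-e^2\left(1+\tfrac12\kappa^2y^2\right),\quad
\Pi_2=8\pi GM^2\left[\left(1+\tfrac12\kappa^2y^2\right)^2-\frac1{2m}\right].
\]
We use $Q(\partial_y)y^2=2\tr Q$ and $Q(\partial_y)^2y^4=8(\tr Q)^2+16\tr Q^2$. The nonzero coefficients are
\begin{align*}
s=0:\quad&c_0=q^2,\\
s=1:\quad&(c_0,c_1)=e^2\left(-1,\ \tfrac12\tr Q\right),\\
s=2:\quad&(c_0,c_1,c_2)=8\pi GM^2\left(\tfrac{2m-1}{2m},\ -\tr Q,\ \tfrac14(\tr Q)^2+\tfrac12\tr Q^2\right).
\end{align*}

The $a_k$ are independent of $v$, and $\partial_v(-\sigma)=t$. Since $k\leq s\leq m$, the derivative $\partial_v$ turns the $k$th term of $G^R$ into $\frac12c\,t\,a_k[\delta_+^{(m-k)}-\delta_-^{(m-k)}](-\sigma)$. Equation~\eqref{eq:res} with $j=m-k$ then gives
\[
\frac{d\mathcal P}{d\tau}=-c\,\kappa^{2m+1}\sum_k(-2)^{m-k}(m-k)!\,[t^{2m}]\left(t^k\sqrt\Delta\,c_k\right),
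\]
which is Eq.~\eqref{eq:force}.
\end{proof}

The transverse force vanishes in these coordinates by the symmetry $\bx\to-\bx$. As a check, take $D=4$ and $s=1$. Then $\sqrt\Delta=1-t^2\tr K/12+\dots$ and $Q=tK+\dots$, so $d\mathcal P/d\tau=e^2\kappa^3R_{uu}/12\pi$. This is the Ricci term of Hobbs,\cite{Hobbs} with no tail, as in Ref.~\citen{Khusnutdinov}.

For vacuum waves we can go further. Let $\mathcal G_0(r,r')=(r_<-u')(u-r_>)/t$ be the Green function $\mathcal G$ for $K=0$, and put
\[
I_l=\int_{u'}^u\!\int_{u'}^u\mathcal G_0(r,r')^l\tr\left[K(r)K(r')\right]dr\,dr' .
\]
The Gelfand--Yaglom formula $\Delta^{-1}=\det(1+\mathcal G_0K)$ and Eq.~\eqref{eq:Q} give, for $\tr K=0$,
\begin{equation}\label{eq:second}
\sqrt\Delta=1+\tfrac14I_2+O(K^3),\qquad\tr Q=-I_1+O(K^3),\qquad\tr Q^2=I_0+O(K^3).
\end{equation}
The omitted terms enter $\sqrt\Delta\,Z_s$ only at order $t^6$. The leading terms of $I_2$, $I_1$ and $I_0$ are $\tr K^2$ times $t^4/90$, $t^3/12$ and $t^2$. In six dimensions we therefore obtain a result that is exact in the amplitude of the wave:
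\begin{equation}\label{eq:six}
\frac{d\mathcal P}{d\tau}=-\left(\frac{q^2}{360\pi^2}+\frac{11e^2}{1440\pi^2}+\frac{7GM^2}{20\pi}\right)\kappa\,\mathcal E_{\mu\nu}\mathcal E^{\mu\nu}.
\end{equation}
Here $\mathcal E_{\mu\nu}=R_{\mu\alpha\nu\beta}U^\alpha U^\beta$, so that $\mathcal E_{\mu\nu}\mathcal E^{\mu\nu}=\kappa^4\tr K^2$. The particle loses light-front momentum wherever the curvature is nonzero.

For any $m\geq2$, consider a pulse with $K$ of compact support, and integrate Eq.~\eqref{eq:force} over $d\tau=du/\kappa$. We expand $\int\tr[K(u)K(u+r)]du$ in $r$ and use the beta integral
\[
\int_0^1\!\int_0^1\left[r_<(1-r_>)\right]^l|r-r'|^{2j}\,dr\,dr'=\frac{2(l!)^2(2j)!}{(2j+2l+2)!}.
\]
Only $j=m-2$ contributes, and
\[
\int[t^{2m}]\left(t^{2-l}I_l\right)du=\frac{(-1)^m\,2(l!)^2}{(2m+2l-2)!}\int\tr\left(\partial_u^{m-2}K\right)^2du .
\]
Inserting Eq.~\eqref{eq:second}, we find the total recoil
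\begin{equation}\label{eq:larmor}
\begin{split}
\mathcal P_{\rm out}-\mathcal P_{\rm in}={}&-\frac{m!\,\kappa^{2m}}{\pi^m(2m+2)!}
\left[q^2+\frac{2m^2+m+1}{2m}\,e^2+\frac{4m^4-m^2+3}{m(m-1)}\,4\pi GM^2\right]\\
&\times\int\tr\left(\partial_u^{m-2}K\right)^2du+O(K^3).
\end{split}
\end{equation}
For $m=2$ this agrees with Eq.~\eqref{eq:six}.

Finally, we check that the shift in Theorem~\ref{th:tail}(c) is real. Take $D=4$ and work to first order in a vacuum profile $K$. By Eq.~\eqref{eq:ak}, the degree-zero part of $\Psi^{\rm tail}$ is $\gamma_{ij}dx^idx^j$ with $\gamma=-4GP\int_{u_0}^uQ\,du'/t$. The proof of Lemma~\ref{lem:gauge}(b) gives $P\delta K=\ddot\gamma/2$. Behind a pulse that begins after $u_0$,
\begin{equation}
\delta K(u)=-2G\int K(r)\left[\frac1{(u-r)^2}-\frac1{(u-u_0)^2}\right]dr+O(K^2).
\end{equation}
This is curvature in a region where the background is flat, so no gauge transformation removes it. As $u_0\to-\infty$ it takes the form of the familiar tail from scattering on the Coulomb field of a mass.\cite{BD}

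\section{Conclusion}

The absence of a tail in the electromagnetic self-force is one case of a general property of plane waves. Their homothety makes the tail of the Green function a polynomial of negative total degree, and fields of negative degree are pure gauge. As a result, the linearized Einstein--Maxwell equations obey the HP up to gauge in every even dimension $D\geq4$, including the mixing of photons and gravitons. The gravitational self-force is local for $D\geq6$, where a freely falling particle feels the drag \eqref{eq:force}. In four dimensions it retains from the past of a body only the conserved number $P$.

These results concern first-order perturbations in a slab without conjugate points. Beyond a caustic even the scalar Green function can fail to obey the HP.\cite{HD} We have not proved a converse, and we do not know whether other non-flat vacuum space-times obey the gravitational HP up to gauge.

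\end{document}
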